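\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sc}{\mathbf{Sc}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\CB}{\mathbf{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\qv}{\mathsf{v}}
\newcommand{\Ann}{\operatorname{Ann}}

\title[Equivalences between core blocks]{Morita and derived equivalences between core blocks of Ariki-Koike algebras}
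\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 16D90, 16E35, 05E10}
\keywords{Core blocks, Scopes vectors, Morita equivalence, derived equivalence, canonical bases}

\begin{document}

\begin{abstract}
We classify the core blocks of Ariki-Koike algebras over a field of characteristic zero up to Morita equivalence and up to derived equivalence. There is no condition on the level, multicharge or weight, and the blocks being compared may have different levels and quantum characteristics. Both criteria are read off from the multicharge and the Scopes vector, which Li, Qi and Tan used to classify core blocks up to Scopes equivalence. Both criteria fail in characteristic three.
\end{abstract}

\maketitle

\section{Introduction}

The Ariki-Koike algebras \cite{AK} are the Hecke algebras of the complex reflection groups $G(\ell,1,n)$. In quantum characteristic $e$, their blocks correspond to the weights of an integrable $\widehat{\fsl}_e$-module of level $\ell$. Chuang and Rouquier \cite{CR} proved that blocks in one orbit of the affine Weyl group are derived equivalent. At the two ends of a root string their equivalence is a Morita equivalence, of the kind discovered by Scopes \cite{Sco} for symmetric groups. The relation that these generate is called Scopes equivalence.

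Core blocks, introduced by Fayers \cite{Fay}, are the blocks containing only multicores. Li, Qi and Tan attached a Scopes vector to each core block, and showed that two core blocks with the same multicharge and moving vector are Scopes equivalent exactly when their Scopes vectors agree \cite[Theorem 4.24]{LQT}. Chuang and Tan \cite{CT} have extended this criterion to all blocks. Scopes classes are also described by the chambers of a hyperplane arrangement; see Webster \cite{Web} and Lin and Qin \cite{LinQin}.

These results decide when two blocks are linked by one particular kind of equivalence, and leave open when their module categories are equivalent. There are Morita equivalences which are not Scopes equivalences \cite[\S1]{Web}, and derived equivalent blocks in different orbits \cite{LQ}. In this paper we settle both the Morita and the derived question for all core blocks in characteristic zero.

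A core block determines a pair $(\lambda,\mu)$, where the partition $\lambda$ records the multicharge and $\mu$ is the Scopes vector. This pair splits into primitive factors, in which $\lambda$ dominates every rearrangement of $\mu$ with all proper inequalities strict. We regard primitive pairs up to adding a constant to all entries and negating all entries. Our first main result (Theorem \ref{T:derived}) says that two core blocks are derived equivalent if and only if they have the same primitive factors up to permuting the entries of each $\mu$.

Our second main result (Theorem \ref{T:Morita}) says that they are Morita equivalent if and only if the same holds using only the following permutations in each factor: the reversal of $\mu$; the rotations of $\mu$, when $\lambda$ takes just two values; and all permutations, when moreover one of those two values occurs just once. The equivalences are not assumed to preserve Specht modules or gradings, or to lift to a deformation. We do not treat non-core blocks, and some restriction on the characteristic is necessary (Remark \ref{R:char}).

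The required equivalences come quickly from \cite{CR} and from a theorem of Halacheva, Licata, Losev and Yacobi \cite{HLLY}. Our contribution is the converse. We use the action of the centre of a block on the traces of its projective modules, which is described by the current algebra results of \cite{BHLW,SVV}. Two operators, modelled on the Virasoro and cut-and-join operators, show that this action remembers most roots of $\gl_e$. We then recover $(\lambda,\mu)$ from the kernels of powers of central elements of degree one, and the order of $\mu$ from the position of the canonical basis relative to these kernels. Nilpotence orders of linear forms were used in a similar spirit by Develin, Martin and Reiner \cite{DMR} to distinguish Schubert varieties.

The paper is arranged as follows. Section \ref{S:prelim} collects the results that we quote, and Section \ref{S:exist} constructs the equivalences. Section \ref{S:central} studies our invariant. The derived classification is proved in Section \ref{S:derived}, and the Morita classification in Section \ref{S:Morita}.

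\section{Preliminaries} \label{S:prelim}

\subsection{Notation}

Unless stated otherwise, $\FF$ is a field of characteristic zero. All equivalences are $\FF$-linear. We write $\lambda^{\TT}$ for the conjugate of a partition, $\unlhd$ for the dominance order, and $\bone_S$ for the indicator function of a set $S$.

\subsection{Pairs}

Let $I$ be a totally ordered set with $s$ elements. A \emph{pair} $(\lambda,\mu)$ on $I$ consists of integers $\lambda_1\geq\dots\geq\lambda_s$ and a vector $\mu\in\ZZ^I$ such that
$$\delta(S):=\lambda_1+\dots+\lambda_{|S|}-\sum_{i\in S}\mu_i$$
is nonnegative for all $S\subseteq I$ and zero for $S=I$. Equivalently, $\mu$ is a weight of the irreducible $\gl_I$-module $V(\lambda)$. We put
$$w=w(\lambda,\mu):=\tfrac12\Bigl(\sum_i\lambda_i^2-\sum_i\mu_i^2\Bigr).$$

The pair is \emph{primitive} if $s\geq2$ and $\delta(S)>0$ whenever $\emptyset\ne S\ne I$. In that case $\lambda_s<\mu_i<\lambda_1$ for all $i$. If $\delta(S)=0$ for a proper nonempty $S$, the pair \emph{splits} into
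$$((\lambda_1,\dots,\lambda_{|S|}),\mu|_S)\quad\text{and}\quad((\lambda_{|S|+1},\dots,\lambda_s),\mu|_{I\setminus S}),$$
with the induced orders on $S$ and $I\setminus S$. Splitting as far as possible and discarding pairs with one index gives the \emph{primitive factors}. They describe the smallest face of the weight polytope of $V(\lambda)$ containing $\mu$, and do not depend on the choices made.

We call $\lambda$ \emph{rectangular} if it takes exactly two values, and \emph{of flag type} if in addition one of them occurs only once.

\begin{Def} \label{D:moves}
Consider these operations on primitive pairs, viewing $\mu$ as a sequence:
\begin{itemize}
\item[(E1)] add the same integer to all entries of $\lambda$ and $\mu$;
\item[(E2)] replace $(\lambda,\mu)$ by $((-\lambda_s,\dots,-\lambda_1),-\mu)$;
\item[(E3)] reverse $\mu$;
\item[(E4)] if $\lambda$ is rectangular, rotate $\mu$ cyclically;
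\item[(E5)] if $\lambda$ is of flag type, permute $\mu$ arbitrarily.
\end{itemize}
Let $\approx$ be the equivalence relation generated by (E1)--(E5). Let $\sim$ be the one generated by (E1), (E2) and all permutations of $\mu$.
\end{Def}

\subsection{Core blocks}

For a pair $(\lambda,\mu)$, let $A(\lambda,\mu)$ be the cyclotomic KLR algebra of type $A_{s-1}$ with dominant weight $\sum_i(\lambda_i-\lambda_{i+1})\Lambda_i$ and root $\lambda-\mu$. For fixed $\lambda$, these algebras categorify $V(\lambda)$ \cite{BK2}.

Let $B$ be a core block of an Ariki-Koike algebra over $\FF$, with $q$ a primitive $e$-th root of unity, $e\geq2$, and cyclotomic parameters $q^{r_1},\dots,q^{r_\ell}$. As in \cite[Section 4]{LQT}, normalise the multicharge to $r'_1\leq\dots\leq r'_\ell\leq r'_1+e$ so that the last entry of the moving vector of $B$ is zero. Let $\mathbf{y}^B$ and the Scopes vector $\Sc(B)\in\ZZ^e$ be as in \cite[Definitions 4.5 and 4.14]{LQT}, and let $|\mathbf{y}^B|$ be the sum of the entries of $\mathbf{y}^B$. Define $\lambda^B\in\ZZ^e$ to be the conjugate of the partition with parts $r'_a-|\mathbf{y}^B|$, $1\leq a\leq\ell$. The \emph{primitive factors of $B$} are those of $(\lambda^B,\Sc(B))$.

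\begin{lem} \label{L:block}
The block $B$ is Morita equivalent to $A(\lambda^B,\Sc(B))$.
\end{lem}

\begin{proof}
By \cite[Lemma 4.7 and Proposition 4.22]{LQT}, we may assume that $B$ is an initial core block. Put $m=|\mathbf{y}^B|$. By \cite[Proposition 5.1, Lemma 5.3 and the proof of Theorem 5.8]{LQT}, a multipartition in $B$ has no node of residue $m$. Moreover its $\beta$-sets are $\ZZ_{<m}\cup L_a$ with $L_a\subseteq[m,m+e-1]$ and $|L_a|=r'_a-m$, and $m+j-1$ lies in exactly $\Sc(B)_j$ of the $L_a$. The isomorphism theorem of \cite{BK1} now identifies $B$ with $A(\lambda^B,\Sc(B))$, where residue $m+j$ corresponds to the $j$-th simple root.
\end{proof}

Conversely, each $A(\lambda,\mu)$ is a block with no nodes of residue $0$, and hence a core block, for any $e\geq\max(s,2)$.

\subsection{Weyl modules and canonical bases} \label{SS:model}

Given a pair, use (E1) to arrange $\lambda_s\geq0$, and fix $L\geq\lambda_1$. Let $\Be_j$ ($j\in I$) be the standard basis of $\FF^I$. Give $\FF[t]/(t^L)$ the basis $\Bf_a=t^{L-a}$, $1\leq a\leq L$, so that $t\Bf_a=\Bf_{a-1}$. Endomorphisms of $\FF^I\otimes\FF[t]/(t^L)$ act by derivations on its exterior algebra $\EE_I$. By skew Howe duality, $V(\lambda)$ is the space of $\gl_L$-highest weight vectors of weight $\lambda^{\TT}$ in $\EE_I$.

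Let $V=V(\lambda,\mu)$ be its $\mu$-weight space. For $z\in\FF^I$ and $m\geq1$, put
$$p_m(z):=\operatorname{diag}(z)\otimes t^m,\qquad p_m(j):=p_m(\Be_j),\qquad x_j:=p_1(j),\qquad y_j:=p_2(j).$$
These operators commute. Let $W$ be the module that $V$ generates under them, and let $Z\subseteq\operatorname{End}(W)$ be the algebra that they generate. Both are graded, with $W_0=V$ and $\deg p_m(j)=m$. We have $p_m(\bone_I)=0$ in $Z$. Also $W_n=0$ for $n>w$, and $W_w$ lies in the line spanned by $\bigwedge_j\omega_j$, where $\omega_j:=\bigwedge_{a\leq\mu_j}\Be_j\otimes\Bf_a$.

The triple $(Z,W,V)$ does not depend on the order $<$ on $I$, but the canonical basis of $V$ does. We write $\CB_<$ for the set of lines spanned by its elements.

\begin{thm} \label{T:known}
Let $A=A(\lambda,\mu)$. There is an injective linear map $W\to A/[A,A]$ which sends the lines in $\CB_<$ to the lines spanned by the classes of primitive idempotents. Its image is stable under the centre of $A$, which acts on it through a surjection onto $Z$.
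\end{thm}

This combines four known results. First, $\bigoplus_\mu A/[A,A]$ is the local Weyl module of highest weight $\lambda$ for $\fsl_I[t]$, and the Cartan currents act as central elements which generate the same algebra as the power sums in the dots of each colour (\cite[Theorem A]{BHLW}, \cite{SVV}). Second, these power sums generate the centre (\cite[Theorem 1]{Bru} and \cite{BK1}). Third, the local Weyl module is a level one Demazure module \cite{CL}; in the semi-infinite wedge realisation this is the $\fsl_I[t]$-submodule of $\EE_I$ generated by $V(\lambda)$. Fourth, the indecomposable projective modules give the canonical basis \cite{BK2}.

The wedge basis of $\EE_I$ is indexed by $(0,1)$-matrices with rows $1,\dots,L$ and columns indexed by $I$. We view the rows as subsets of $I$. For a matrix $M$ with row sums $\lambda^{\TT}$ and column sums $\mu$, let $\Delta_M\in V^*$ be the corresponding coordinate, defined up to sign. As a function on the flag variety, it is the product of the Pl\"ucker coordinates $\Delta_X$ of the rows $X$ of $M$. We need two more facts.

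\begin{itemize}
\item[(CB1)] Let $j$ be the first or last element of $I$, and restrict an eigenspace of $E_{jj}$ in $V(\lambda)$ to $\gl_{I\setminus\{j\}}$. The sum of the constituents $V(\kappa)$ with $\kappa\unrhd\nu$ is spanned by canonical basis elements, as is the sum with $\kappa\rhd\nu$. If $V(\nu)$ occurs, the quotient basis is its canonical basis \cite[\S27.1]{Lus}.
\item[(CB2)] Embed the $U_{\qv}(\gl_I)$-module of highest weight $\lambda$ in the tensor product, in any order, of the quantum exterior powers of degrees $\lambda^{\TT}_a$. Then canonical basis elements have coordinates in $\ZZ_{\geq0}[\qv,\qv^{-1}]$, these being graded decomposition numbers \cite[Corollary 5.15]{BK2}.
\end{itemize}

\section{Equivalences between core blocks} \label{S:exist}

We use the following theorem \cite[Theorem A]{HLLY}. On a categorical representation of a simply-laced semisimple Lie algebra whose Grothendieck group is isotypic, the Rickard complex of the longest Weyl group element is $t$-exact up to a shift on each weight category.

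\begin{prop} \label{P:exist}
Over any field, the following hold.
\begin{enumerate}
\item $A(\lambda,\mu)$ is Morita equivalent to the tensor product of the algebras of its primitive factors.
\item Primitive pairs related by $\approx$ have Morita equivalent algebras.
\item Primitive pairs related by $\sim$ have derived equivalent algebras.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\delta(S)=0$. If $i\notin S$ immediately precedes $j\in S$, then $\mu+\Be_j-\Be_i$ is not a weight of $V(\lambda)$. So interchanging $i$ and $j$ gives a Morita equivalence by \cite[Theorem 6.4]{CR}. We may thus assume that $S$ is an initial segment. Then $\lambda-\mu$ does not involve the $|S|$-th simple root. Strands coloured on opposite sides of this vertex cross invertibly, so the algebra is Morita equivalent to the tensor product of the algebras of the two parts.

(2) The operation (E1) does not change the algebra, and the diagram automorphism realises the composite of (E2) and (E3). The theorem quoted above gives (E3). If $\lambda$ is rectangular, fixing the last coordinate of the weight cuts out an irreducible $\fsl_{s-1}$-module. The same theorem then reverses the first $s-1$ entries of $\mu$, and composing with (E3) gives (E4). If $\lambda$ is of flag type, all weight spaces are at most one-dimensional. Each root string is then an irreducible $\fsl_2$-module, and the theorem gives every adjacent transposition.

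(3) This follows from (2) and \cite[Theorem 6.4]{CR}.
\end{proof}

\begin{rem} \label{R:sym}
The diagram automorphism identifies the triples $(Z,W,V)$ of the two pairs in (E2). It sends $p_m(j)$ to $-p_m(j)$, and matches the canonical bases if the order on $I$ is reversed. Also, Rickard complexes act on Grothendieck groups as Weyl group elements. Hence, for rectangular $\lambda$, the set $\CB_<$ is unchanged when $<$ is rotated (compare \cite{Rho,HLLY}).
\end{rem}

\section{Central modules} \label{S:central}

It remains to show that there are no further equivalences. Since equivalences survive extension of scalars, we assume from now on that $\FF$ is algebraically closed.

\subsection{Definition and invariance}

For a finite-dimensional algebra $A$, let $V\subseteq A/[A,A]$ be the span of the classes of idempotents. Let $W$ be the module that $V$ generates under the centre of $A$, and $Z$ the image of the centre in $\operatorname{End}(W)$. We call $(Z,W,V)$ the \emph{central module} of $A$. Theorem \ref{T:known} describes it for $A(\lambda,\mu)$. The central module of a tensor product is the tensor product of the central modules.

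An \emph{isomorphism} of central modules is a linear bijection $\phi:W\to W'$ with $\phi(V)=V'$ and $\phi Z\phi^{-1}=Z'$. We write $\phi(\zeta)$ for $\phi\zeta\phi^{-1}$. It is \emph{based} if it matches the lines spanned by classes of primitive idempotents.

\begin{lem} \label{L:invariance}
Derived equivalent algebras have isomorphic central modules. For Morita equivalent algebras, there is a based isomorphism.
\end{lem}

\begin{proof}
Derived equivalent algebras are related by a two-sided tilting complex \cite{Ric}. This induces isomorphisms of the centres and of the spaces $A/[A,A]$, compatible with the Hattori--Stallings traces of endomorphisms of perfect complexes \cite{Kel}. Now $V$ is spanned by the traces of identity maps, and a central element $\zeta$ sends the trace of $f$ to that of $\zeta f$. A Morita equivalence also preserves indecomposable projective modules.
\end{proof}

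For $S\subseteq I$, define $h_n(S)\in Z$ by $\sum_nh_n(S)u^n=\exp\bigl(\sum_mp_m(\bone_S)u^m/m\bigr)$.

\begin{lem} \label{L:relations}
For any pair, $h_n(S)=0$ whenever $n>\delta(S)$.
\end{lem}

\begin{proof}
Since $p_m(\bone_I)=0$ in $Z$, the generating series is induced by the automorphism of $\FF^I\otimes\FF[t]/(t^L)$ which is $1$ on the coordinates in $S$ and $1-ut$ on the others. The space $V(\lambda)$ is spanned by the vectors $\bigwedge_i\bigwedge_{a\leq\lambda_i}g_i\otimes\Bf_a$, for generic bases $g_1,\dots,g_s$ of $\FF^I$. Adding multiples of earlier $g_i$ to later ones does not change such a vector, so we may assume that $g_i\in\FF^{I\setminus S}$ for $i>|S|$. For these $i$, the automorphism fixes $\bigwedge_{a\leq\lambda_i}g_i\otimes\Bf_a$. There remain $\lambda_1+\dots+\lambda_{|S|}$ factors. In a term of weight $\mu$, exactly $\delta(S)$ of them contribute a coordinate outside $S$, and only these involve $u$, each linearly.
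\end{proof}

\subsection{Deleting an index}

Let $s\geq2$ and $j\in I$, and let $\mu^j$ be the restriction of $\mu$ to $I\setminus\{j\}$. Let $\NN_j$ be the set of $\nu$ interlacing $\lambda$ such that $(\nu,\mu^j)$ is a pair. The branching rule gives $V=\bigoplus_{\nu\in\NN_j}V^\nu$ with $V^\nu\cong V(\nu,\mu^j)$. Put
$$n(\nu):=w(\lambda,\mu)-w(\nu,\mu^j).$$
This strictly decreases as $\nu$ increases in the dominance order.

Choose $k$ with $\lambda_k\geq\mu_j\geq\lambda_{k+1}$, and put
$$a_j:=\lambda_k-\mu_j,\qquad b_j:=\mu_j-\lambda_{k+1},\qquad N_j:=a_jb_j.$$
The greatest element $\lambda^j$ of $\NN_j$ is obtained as follows:
\begin{equation} \label{E:merge}
\text{replace the entries $\mu_j+a_j$ and $\mu_j-b_j$ of $\lambda$ by the single entry $\mu_j+a_j-b_j$.}
\end{equation}
We have $n(\lambda^j)=N_j$, and the function $\delta$ of $(\lambda^j,\mu^j)$ is $S\mapsto\min(\delta(S),\delta(S\cup\{j\}))$. In particular, if $s\geq3$ and $(\lambda,\mu)$ is primitive, then so is $(\lambda^j,\mu^j)$.

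\begin{lem} \label{L:delete} \hfill
\begin{enumerate}
\item The operator $x_j^{n(\nu)}$ maps $V^\nu$ isomorphically onto $\omega_j\wedge V(\nu,\mu^j)$, which is killed by all $p_m(j)$. Hence
$$V_{\leq n}:=V\cap\ker x_j^{n+1}=\bigoplus_{n(\nu)\leq n}V^\nu.$$
\item Let $v\in V^{\lambda^j}$ and $N=N_j$. If $N\geq1$, then $y_jx_j^{N-1}v=0$. If $N\geq2$, then
$$(N-1)\,y_jx_j^{N-2}v=(a_j-b_j)\,x_j^Nv.$$
\item Let $C\subseteq[1,L]$ be column $j$ of $M$, and let $\nu(C)$ be the conjugate of the decreasing rearrangement of $\lambda^{\TT}-\bone_C$. Then $\Delta_M$ vanishes on $V^\nu$ unless $\nu\unlhd\nu(C)$. On $V^{\nu(C)}$ it is a nonzero multiple of the product of the Pl\"ucker coordinates of the rows of $M$ with column $j$ deleted.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Bf_C=\bigwedge_{a\in C}\Be_j\otimes\Bf_a$. By skew Howe duality for $I\setminus\{j\}$, the constituent $V(\nu)$ of $V(\lambda)$ is $V(\nu)\otimes\sum_C\Bf_C\otimes\eta_C$. Here the sum is the highest weight vector of weight $\lambda^{\TT}$ in the tensor product of $\bigwedge^{\mu_j}\FF^L$ with the irreducible $\gl_L$-module of highest weight $\nu^{\TT}$, and $\eta_C$ has weight $\lambda^{\TT}-\bone_C$.

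Let $C_0$ be the set of columns of the strip $\lambda/\nu$. Then $\eta_{C_0}$ is a nonzero highest weight vector, and any other $C$ with $\eta_C\ne0$ has a smaller sum than $C_0$. Now $x_j^n\Bf_C$ is a nonzero multiple of $\omega_j$ for $n=\sum_{a\in C}a-\binom{\mu_j+1}{2}$, and is zero for larger $n$. For $C_0$ this number is $n(\nu)$. This proves (1), since $x_j$ commutes with $\gl_{I\setminus\{j\}}$.

Identify each $\Bf_C$ with a partition in the usual way, so that $p_m(j)$ removes rim hooks of length $m$ as in the Murnaghan--Nakayama rule. For $\nu=\lambda^j$, the set $C_0$ corresponds to the rectangle with $b_j$ rows of length $a_j$. Its normalised character at a transposition is $(a_j-b_j)/(N-1)$, which gives (2).

Finally, $\eta_C\neq0$ forces $\nu\unlhd\nu(C)$. If $\nu=\nu(C)$, then $C$ is obtained from $C_0$ by a permutation fixing $\lambda^{\TT}$, so $\eta_C$ is a nonzero extremal vector. This gives (3).
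\end{proof}

Thus $Zx_j^{N_j}V_{\leq N_j}$, with the subspace $x_j^{N_j}V_{\leq N_j}$, realises the central module of $(\lambda^j,\mu^j)$. Iterating (1) also shows that $W_w\neq0$, and that it is reached from $V$ by a monomial in the $x_j$.

\subsection{Roots}

Let $(\lambda,\mu)$ be primitive, and let $i\ne j$. Put $\alpha_{ij}(z)=z_i-z_j$, and
$$r_{ij}:=\min\{\delta(S)\mid S\text{ contains exactly one of }i,j\},\qquad k_{ij}:=r_{ij}(r_{ij}+|\mu_i-\mu_j|).$$
Let $J_{ij}$ be the ideal of $Z$ generated by all $p_m(l)$ with $l\ne i,j$, and let $R_{ij}=Z/J_{ij}$.

\begin{lem} \label{L:root}
Write $r=r_{ij}$ and $k=k_{ij}$.
\begin{enumerate}
\item There are $v\in V$, $u\in W$ with $\Ann u=J_{ij}$, and a nonzero polynomial $g$ on $\ker\alpha_{ij}$, such that $p_1(z)^{w-k}v=g(z)u$ for all $z\in\ker\alpha_{ij}$.
\item $R_{ij}$ is the cohomology ring of the Grassmannian $\operatorname{Gr}(r,2r+|\mu_i-\mu_j|)$. It needs exactly $r$ generators, and its top degree is spanned by $x_j^k$. In $R_{ij}$ we have $p_m(i)=-p_m(j)$ and, if $k\geq2$,
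\begin{equation} \label{E:edge}
(k-1)\,y_jx_j^{k-2}=(\mu_i-\mu_j)\,x_j^k.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\mu_i\geq\mu_j$. Then $r$ is attained by a set $S$ with $i\in S$ and $j\notin S$. Put $\mu^+=\mu+r(\Be_i-\Be_j)$. Then $(\lambda,\mu^+)$ is a pair, with $w(\lambda,\mu^+)=w-k$, whose function $\delta$ vanishes at $S$. Choose $v^+\in V(\lambda,\mu^+)$ with $p_1(z)^{w-k}v^+=g(z)\omega^+$ and $g\ne0$, where $\omega^+$ spans the top degree. By Lemma \ref{L:relations}, $g$ is invariant under translation by $\bone_S$. So it is nonzero on $\ker\alpha_{ij}$.

Put $v=E_{ji}^rv^+$ and $u=E_{ji}^r\omega^+$. The equation in (1) holds because $E_{ji}$ commutes with $p_1(z)$ when $z_i=z_j$. The vector $u$ is the wedge of the $\omega_l$, for $l\ne i,j$, with a vector spanning $V((\mu_i+r,\mu_j-r),(\mu_i,\mu_j))$. Hence $J_{ij}u=0$. By Lemma \ref{L:delete}, $x_j^ku\ne0$, and \eqref{E:edge} holds on $u$.

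On the other hand, Lemma \ref{L:relations} shows that $h_n(\{i\})=0$ in $R_{ij}$ for $n>r$, and that $h_n(\{j\})=0$ in $R_{ij}$ for $n>r+\mu_i-\mu_j$. So $R_{ij}$ is a quotient of the cohomology ring of the Grassmannian. The socle of that ring is spanned by $x_j^k$, so it acts faithfully on $u$.
\end{proof}

It follows that $p_1$ identifies $\FF^I/\FF\bone_I$ with $Z_1$, and that
\begin{equation} \label{E:nondeg}
zZ_1^{w-1}\ne0\qquad\text{for all nonzero }z\in Z_1.
\end{equation}
Indeed, choose $i,j$ with $\alpha_{ij}(z)\ne0$; then $zx_j^{k-1}u\ne0$. We regard the roots $\alpha_{ij}$ as linear forms on $Z_1$.

\subsection{Reduction to primitive pairs}

Consider tensor products of central modules of primitive pairs. They are graded and satisfy \eqref{E:nondeg}, with $w$ the sum of the values for the factors. Call an isomorphism $\phi$ between two of them \emph{linear} if $\phi(Z_1)=Z'_1$. Then also $\phi(Z_{\geq2})=Z'_{\geq2}$, because by \eqref{E:nondeg} $Z_{\geq2}$ is the annihilator of $Z_1^{w-1}$ in the radical.

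\begin{prop} \label{P:factors}
If two such tensor products are isomorphic, then their factors can be matched so that corresponding factors are linearly isomorphic. If the given isomorphism is based, the isomorphisms of the factors can be taken to be based.
\end{prop}

\begin{proof}
Let $\phi$ be the isomorphism. We have $w=w'$, since $w+1$ is the Loewy length of $Z$. Let $G$ be the algebraic group of automorphisms of $(Z,W,V)$ which fix $V$ pointwise. The given grading, and the one transported by $\phi^{-1}$, define two cocharacters of $G$. Maximal tori are conjugate, so after composing $\phi$ with an element of $G$ we may assume that these commute. Let $0\neq z\in Z_1$ be homogeneous for the second grading. All of $Z_1$ has positive degree for that grading, so \eqref{E:nondeg} forces $z$ to have degree one. By symmetry, $\phi$ is now linear.

Fix $\omega$ spanning $Z_1^wV$, and define polynomials on $Z_1$ by $z^wv=P_v(z)\omega$, for $v\in V$. By Lemma \ref{L:root}, every root of every factor divides some nonzero $P_v$. Consider those $\Psi\in\operatorname{End}(Z_1)$ for which differentiation along the vector field $z\mapsto\Psi z$ multiplies all the $P_v$ by one scalar. Every linear factor of a nonzero $P_v$ is then an eigenvector for this derivation. As $\alpha_{ij}+\alpha_{jl}=\alpha_{il}$, the map $\Psi$ is a scalar on the degree one part of each tensor factor. Conversely, all such $\Psi$ qualify. So $\phi$ respects the decomposition of $Z_1$ given by the factors.

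Fix a factor, and let $Y\subseteq Z_1$ be the sum of the other summands. Let $n$ be maximal with $Y^nV\ne0$. Then $ZY^nV$, with the subspace $Y^nV$, realises the central module of that factor. Its distinguished lines are the nonzero images under $Y^n$ of the distinguished lines of $V$. The result follows by restricting $\phi$.
\end{proof}

\section{Derived equivalence between core blocks} \label{S:derived}

In this section $\phi$ is a linear isomorphism between the central modules of primitive pairs $(\lambda,\mu)$ and $(\lambda',\mu')$. Objects attached to the second pair carry a prime. Both index sets have $s=\dim Z_1+1$ elements.

\subsection{The graph of a primitive pair}

Call $\{i,j\}$, or its root, \emph{thick} if $r_{ij}\geq2$, and call $S\subseteq I$ \emph{tight} if $\delta(S)=1$. So $\{i,j\}$ is thick if and only if no tight set separates $i$ from $j$. By Lemma \ref{L:relations},
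\begin{equation} \label{E:tight}
p_2(\bone_S)=-p_1(\bone_S)^2\qquad\text{for tight }S.
\end{equation}

\begin{lem} \label{L:span}
The common kernel in $\FF^I$ of the thick roots is spanned by $\bone_I$ and the $\bone_S$ with $S$ tight.
\end{lem}

\begin{proof}
Let $S,T$ be tight. If $S\cap T\ne\emptyset$ and $S\cup T\ne I$, then $S\cap T$ is tight because $\delta$ is submodular. Otherwise $\bone_{S\cap T}$ is $0$ or $\bone_S+\bone_T-\bone_I$. So the span is a unital subalgebra of $\FF^I$. It therefore contains every function that takes equal values at any two points which it does not separate.
\end{proof}

Let $\Gamma$ be the graph on $I$ in which $ij$ is an edge when $k_{ij}\geq2$, that is, when $\mu_i\ne\mu_j$ or $\{i,j\}$ is thick. Within one level set of $\mu$, all the $r_{ij}$ are equal. Call a level set \emph{thin} if it has at least two elements and these $r_{ij}$ equal $1$. Then $\Gamma$ is a complete multipartite graph, whose parts are the thin level sets and singletons.

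\begin{lem} \label{L:thin}
Let $P$ be a thin level set, with value $c$, and let $p=|\{i\mid\mu_i>c\}|$.
\begin{enumerate}
\item If $P\ne I$ is the lowest level set, then $\lambda_s=c-1$. If $P\neq I$ is the highest, then $\lambda_1=c+1$. If $P=I$, at least one of these two equations holds.
\item In all other cases $\{i\mid\mu_i>c\}$ is tight and $\lambda_{p+1}=\dots=\lambda_{p+|P|}=c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f(n)$ be the least value of $\delta$ on sets of size $n$, attained on the $n$ largest entries of $\mu$. On $[p,p+|P|]$ the function $f$ is concave, with increments $\lambda_n-c$. It equals $1$ at an interior point of this interval, as $P$ is thin. Also $f(n)\geq1$ for $0<n<s$. Concavity now gives $f(s-1)=1$ or $f(1)=1$ as required in (1), and shows that $f$ is constant on the interval in (2).
\end{proof}

The next lemma is the key step in recognising roots.

\begin{lem} \label{L:key}
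Let $\xi(z)=\sum_j\xi_jz_j$ be a nonzero linear form on $Z_1$, with kernel $H$. Suppose that $v\in V$, $0\ne u\in W$, $Hu=0$, and $z^nv=g(z)u$ for all $z\in H$, where $g$ is a nonzero polynomial. Then there are elements $c_m$ of $R=Z/\Ann u$ such that $p_m(j)=\xi_jc_m$ in $R$ for all $j$ and $m$. If $c_m\ne0$ for some $m\geq2$, then $\xi$ is a multiple of a root.
\end{lem}

\begin{proof}
Take $z\in\FF^I$ with $\xi(z)=0$, and put $X=p_1(z)$, so that $X^{n+1}v=0$. Let $m\geq2$ and $D=t\frac{d}{dt}$. The operators $D_1=1\otimes t^{m-1}D$ and $D_2=1\otimes t^{m-2}D^2$ lie in the Borel subalgebra of $\gl_L$, so they act on $V$ by scalars. With $z^2$ the pointwise square, we have
$$[D_1,X]=p_m(z),\qquad[[D_2,X],X]=2p_m(z^2),$$
and both of these commute with $X$. Expanding $D_1X^{n+1}v=0$ gives $p_m(z)X^nv=0$. Expanding $D_2X^{n+2}v=0$ and $XD_2X^{n+1}v=0$ gives
$$X^{n+1}[D_2,X]v+(n+1)p_m(z^2)X^nv=0=X^{n+1}[D_2,X]v+n\,p_m(z^2)X^nv.$$
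Hence $p_m(z^2)X^nv=0$. Thus $p_m(z)$ and $p_m(z^2)$ kill $u$ whenever $g(z)\ne0$, and by density for all $z$ with $\xi(z)=0$.

The first of these facts, with $Hu=0$ for $m=1$, gives the elements $c_m$. If $c_m\ne0$ with $m\geq2$, the second shows that the quadratic form $\sum_j\xi_jz_j^2$ vanishes on a hyperplane. It then has rank at most two. As $\sum_j\xi_j=0$, the form $\xi$ is a multiple of a root.
\end{proof}

\begin{prop} \label{P:edges}
There is a bijection $ij\leftrightarrow i'j'$ between the edges of $\Gamma$ and $\Gamma'$ such that $\alpha'_{i'j'}\circ\phi$ is a multiple of $\alpha_{ij}$ and $\phi(J_{ij})=J'_{i'j'}$. It preserves $r_{ij}$, $k_{ij}$ and $|\mu_i-\mu_j|$.
\end{prop}

\begin{proof}
Let $i'j'$ be an edge of $\Gamma'$, and put $\xi=\alpha'_{i'j'}\circ\phi$. Transporting Lemma \ref{L:root}(1) through $\phi$ gives the hypotheses of Lemma \ref{L:key}, with $R\cong R'_{i'j'}$. Note that if $\xi$ is a multiple of $\alpha_{ij}$, then $J_{ij}\subseteq\Ann u$, so that $R$ is a quotient of $R_{ij}$.

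If $i'j'$ is thick, then $R$ is not generated by $c_1$. So $\xi$ is a multiple of some $\alpha_{ij}$, and $ij$ is thick since $R_{ij}$ needs at least two generators. By symmetry, $\phi$ matches up the thick roots.

If $i'j'$ is not thick, its root is not in the span of the thick roots, so neither is $\xi$. By Lemma \ref{L:span}, $\xi(\bone_S)\ne0$ for some tight $S$. Then \eqref{E:tight} gives $c_2=-\xi(\bone_S)c_1^2$, which is nonzero as $k'_{i'j'}\geq2$. So $\xi$ is again a multiple of some $\alpha_{ij}$, and $k_{ij}\geq2$.

In both cases $\phi(J_{ij})\subseteq J'_{i'j'}$, and symmetry gives equality. The algebra $R_{ij}$ determines $r_{ij}$ and $k_{ij}$, and hence $|\mu_i-\mu_j|$.
\end{proof}

We may compose $\phi$ with the identifications given by (E1) and Remark \ref{R:sym}. We may also compose it with the automorphisms that scale degree $n$ by $c^n$, for $c\in\FF^\times$. All of these are based and linear.

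\begin{prop} \label{P:frame}
After such modifications, we can identify the two index sets, ignoring their orders, so that $\mu'=\mu$, $\Gamma'=\Gamma$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\Gamma$ has no edges.
\item[(b)] $\Gamma$ has an edge, and $\phi(x_j)=x'_j$ for all $j\in I$.
\item[(c)] $I=U\sqcup P$, where $P$ is a thin level set, $|U|\in\{1,2\}$, $\mu$ is constant on $U$, and $\phi(x_j)\in\FF x'_j$ for all $j\in P$.
\item[(d)] As in {\rm(c)}, except that $|U|=2$ and $\mu$ takes the values $c+m$ and $c-m$ on $U$, where $m>0$ and $c$ is the value on $P$.
\end{enumerate}
\end{prop}

\begin{proof}
The bijection of Proposition \ref{P:edges} is an isomorphism of cycle matroids. Label each edge $ij$ by $|\mu_i-\mu_j|$. If there are no edges, then $\mu$ and $\mu'$ are constant and (a) holds. Otherwise both graphs are connected.

Suppose that the bijection is induced by a graph isomorphism, and that any two edges of $\Gamma$ lie on a common cycle. The linear relations given by cycles force $\phi$ to be a scalar on $Z_1$. The labels show that $\mu'\mp\mu$ is constant for one choice of sign. This gives (b). It applies if $\Gamma$ is $K_2$ or $K_3$. It also applies if either graph is $3$-connected, by Whitney's theorem that an isomorphism from the cycle matroid of such a graph is induced by a graph isomorphism \cite{Whi}.

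Otherwise each graph is $K_{1,n}$, $K_{2,n}$ or $K_{1,1,n}$ with $n\geq2$, and counting edges shows that they are of the same kind. Let $P$ be a part of size $n$, with value $c$, and put $U=I\setminus P$. For $j\in P$, the line $\FF x_j$ is the common kernel of the roots of the edges not containing $j$. If $|U|=1$, the edges correspond to the elements of $P$, and we get (c).

Let $U=\{u,u'\}$. The sets $\{uj,u'j\}$, for $j\in P$, are the only two-element cocircuits unless $\Gamma$ is a $4$-cycle. In a $4$-cycle, two of the three ways of dividing the edges into pairs arise from a choice of $P$. So in all cases we can choose $P$ and $P'$ so that these sets correspond. This identifies $P$ with $P'$, with $\phi(x_j)\in\FF x'_j$. If $|\mu_u-c|\ne|\mu_{u'}-c|$, the labels show that the bijection is induced by a graph isomorphism, and (b) holds. Otherwise $\mu_u=\mu_{u'}$ or $\mu_u+\mu_{u'}=2c$. These are distinguished by the presence and label of the edge $uu'$, and give (c) and (d) respectively.
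\end{proof}

\subsection{Recovering the highest weight}

Suppose that $s\geq3$, $\mu'=\mu$ and $\phi(x_j)\in\FF x'_j$. By Lemma \ref{L:delete}, $N_j=N'_j$, and $\phi$ induces a linear isomorphism between the central modules of $(\lambda^j,\mu^j)$ and $(\lambda'^j,\mu^j)$. It inherits any relation $\phi(x_i)=cx'_i$. The numbers $r_{il}$ are unchanged by deleting $j$.

By \eqref{E:merge}, $\lambda$ can be recovered from $\lambda^j$, $\mu_j$ and $N_j$ in each of these situations:
\begin{equation} \label{E:easy}
N_j\leq1;\qquad\lambda_s=\mu_j-1;\qquad\lambda_1=\mu_j+1.
\end{equation}
Indeed, if $N_j=0$ we insert $\mu_j$ in $\lambda^j$, and otherwise $(a_j,b_j)$ is $(1,1)$, $(N_j,1)$ or $(1,N_j)$ respectively. For the remaining situations we use degree two. Let $\tilde y_j\in Z_2$ be the degree two component of $\phi^{-1}(y'_j)\in Z_{\geq2}$.

\begin{lem} \label{L:two}
Suppose that $s\geq3$, $\Gamma$ is complete, $\mu'=\mu$, and $\phi(x_i)=x'_i$ for all $i$. For each $j$ we can write $\tilde y_j=\epsilon_jy_j+x_jl_j$, with $\epsilon_j\in\FF$ and $l_j\in Z_1$.
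\begin{enumerate}
\item If $N_j\geq1$, then $l_j=cx_j$, where $c(k_{ij}-1)=(1-\epsilon_j)(\mu_i-\mu_j)$ for all $i\ne j$.
\item If $\mu$ is constant, then the $\epsilon_j$ are all equal to $1$ or all equal to $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tilde y_j=Q+\sum_ic_iy_i$ with $Q\in Z_1^2$. By Proposition \ref{P:edges}, $\tilde y_j$ lies in the graded ideal $J_{il}$ whenever $i,l\ne j$. If $il$ is thick, then $x_i^2$ and $y_i$ are independent in $R_{il}$, so $c_i=c_l$. After changing $c_j$, the vector $(c_i)$ is therefore killed by all thick roots. By Lemma \ref{L:span} and \eqref{E:tight}, we can rewrite $\tilde y_j=\epsilon_jy_j+Q'$, with $Q'$ a quadratic form on $Z_1^*$. As $x_i^2\ne0$ in $R_{il}$, the form $Q'$ vanishes at all roots $\alpha_{il}$ with $i,l\ne j$. So it vanishes on their span, and is divisible by $x_j$.

(1) Let $v\in V^{\lambda^j}$. Lemma \ref{L:delete}(2) for the two pairs shows that $y_j$ and $\tilde y_j$ both kill $x_j^{N_j-1}v$. So $l_j$ kills $x_j^{N_j}V^{\lambda^j}$, and hence acts as zero on the central module of $(\lambda^j,\mu^j)$. Thus $l_j\in\FF x_j$. Pulling back \eqref{E:edge} and taking the component of degree $k_{ij}$ shows that \eqref{E:edge} also holds for $\tilde y_j$. This gives the equation for $c$.

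(2) Here all edges are thick, so $k=k_{ij}\geq4$. In $R_{ij}$, both $y_j$ and $\tilde y_j$ kill $x_j^{k-2}$ by \eqref{E:edge}, and so $\tilde y_j=\epsilon_jy_j$ in $R_{ij}$. As $\tilde y_i=-\tilde y_j$ there, $\epsilon_i=\epsilon_j$. By hard Lefschetz for the Grassmannian, the primitive class $y_j$ satisfies $y_j^2x_j^{k-4}=\theta x_j^k$ with $\theta\ne0$. The same relation holds in $R'_{ij}$, with the same $\theta$, and hence holds for $\tilde y_j$. So $\epsilon_j^2=1$.
\end{proof}

\begin{prop} \label{P:lambda}
In the situation of Proposition \ref{P:frame}, $\lambda'=\lambda$ if $\mu$ is not constant. If $\mu$ is constant, the two pairs are related by {\rm(E1)} and {\rm(E2)}.
\end{prop}

\begin{proof}
For $s=2$, $\lambda$ is determined by $\mu$ and $w$. We treat the four cases in turn.

\medskip\noindent\textbf{Case (a).}
By Lemma \ref{L:thin}, (E1) and (E2), we may assume that $\mu=(1^s)$ and $\lambda_s=\lambda'_s=0$. We show by induction on $s$ that then $\lambda=\lambda'$.

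Identify $\Be_j\otimes\Bf_a$ with $\tau_j^{a-1}/(a-1)!$, so that $x_j=\partial/\partial\tau_j$. Then $V$ is spanned by products of Vandermonde determinants, one for each block of a set partition of $I$ with block sizes $\lambda_1,\lambda_2,\dotsc$. So the largest $n$ with $z^nV\ne0$ is the maximum, over these set partitions, of the number of pairs $\{i,l\}$ in a common block with $z_i\ne z_l$. This is at least $\lambda_1-1$ for $z\ne0$ in $Z_1$, with equality for $z=x_j$. Hence $\lambda_1=\lambda'_1$, and we are done if both partitions are hooks.

By symmetry, suppose that $\lambda'_2\geq2$, so that $s\geq4$. If $z\in Z'_1$ lies on none of the lines $\FF x'_j$, there are two disjoint pairs of indices on each of which $z$ is not constant. Placing them in the first two blocks gives $n\geq(\lambda'_1-1)+(\lambda'_2-1)\geq\lambda'_1$. So after relabelling, $\phi(x_j)\in\FF x'_j$ for some $j$. By primitivity $\lambda^j$ and $\lambda'^j$ again end in $0$, so they are equal by induction. Now use \eqref{E:easy}.

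\medskip\noindent\textbf{Case (b), with $\mu$ not constant.}
We use induction on $s$, and assume that $s\geq3$. If $j$ lies in a thin level set, then $\mu^j$ is not constant, so $\lambda^j=\lambda'^j$. By Lemma \ref{L:thin}, both pairs satisfy the same condition in \eqref{E:easy}, and we are done.

Otherwise $\Gamma$ is complete. Choose indices at which $\mu$ is largest and smallest, and let $j$ be a third index. Again $\lambda^j=\lambda'^j$, and by \eqref{E:easy} we may assume that $N_j\geq2$. The numbers $(\mu_i-\mu_j)/(k_{ij}-1)$, for $i\neq j$, are not all equal, as one sees from their signs at the two chosen indices. So Lemma \ref{L:two}(1) gives $\tilde y_j=y_j$. Lemma \ref{L:delete}(2) now yields $a_j-b_j=a'_j-b'_j$. As $a_jb_j=a'_jb'_j$, we have $(a_j,b_j)=(a'_j,b'_j)$, and so $\lambda=\lambda'$.

\medskip\noindent\textbf{Case (b), with $\mu$ constant.}
Here $\Gamma$ is complete, and we assume that $s\geq3$. Applying (E2) and (E1) and rescaling by $-1$ fixes each $x'_j$ and negates each $y'_j$. So by Lemma \ref{L:two}(2), we may assume that $\tilde y_j\equiv y_j\pmod{Z_1^2}$ for all $j$. This condition survives deleting an index, and we show by induction that it implies $\lambda=\lambda'$. We have $\lambda^j=\lambda'^j$, and may assume that $N_j\geq2$. Since $y_j\notin Z_1^2$ we have $\epsilon_j=1$, and so $\tilde y_j=y_j$ by Lemma \ref{L:two}(1). We finish as in the previous case.

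\medskip\noindent\textbf{Case (c).}
By Lemma \ref{L:thin} and duality, we may assume that $\lambda_s=\lambda'_s=\mu_j-1$ for $j\in P$. Delete elements of $P$ one at a time until two indices remain. By primitivity, the condition on the last entries persists as long as some element of $P$ remains. The two final pairs agree, so $\lambda=\lambda'$ by \eqref{E:easy}.

\medskip\noindent\textbf{Case (d).}
Lemma \ref{L:thin}(2) gives
\begin{equation} \label{E:selfdual}
\lambda=\lambda'=(c+m+1,c,\dots,c,c-m-1).\qedhere
\end{equation}
\end{proof}

\begin{thm} \label{T:derived}
Let $B$ and $B'$ be core blocks of Ariki-Koike algebras over a field of characteristic zero, with any quantum characteristics, levels and multicharges. Then $B$ and $B'$ are derived equivalent if and only if there is a bijection between their primitive factors under which corresponding factors are related by $\sim$.
\end{thm}

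\begin{proof}
By Lemma \ref{L:block} and Proposition \ref{P:exist}(1), we may replace each block by the tensor product of the algebras of its primitive factors. The condition is sufficient by Proposition \ref{P:exist}(3). It is necessary by Lemma \ref{L:invariance} and Propositions \ref{P:factors}, \ref{P:frame} and \ref{P:lambda}.
\end{proof}

\section{Morita equivalence between core blocks} \label{S:Morita}

We now recover the order on $I$ from the canonical basis. Throughout, $(\lambda,\mu)$ is primitive.

\subsection{The ends of the order}

Let $X$ and $Y$ be two rows of a matrix $M$ as in Subsection \ref{SS:model}. For $i\in X\setminus Y$ and $l\in Y\setminus X$, let $M^{il}$ be obtained by interchanging $i$ and $l$ between these rows.

\begin{lem} \label{L:switch}
There are signs such that every canonical basis element killed by $\Delta_M$ is also killed by
$$\sum_{i\in X\setminus Y,\ l\in Y\setminus X,\ i<l}\pm\Delta_{M^{il}}.$$
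\end{lem}

\begin{proof}
Let $G$ be the quantum lift of the basis element. Consider two orderings of the rows which differ by interchanging the adjacent rows $X$ and $Y$. By (CB2), the coordinate of $G$ at $M$ is identically zero in both tensor products. The two embeddings differ by the braiding. Up to the flip and a diagonal operator, this is the quasi-$R$-matrix, which acts on the factors for $X$ and $Y$, taken in a suitable order, as
$$1+(\qv-\qv^{-1})\sum_{i<l}\pm E_{il}\otimes E_{li}+O((\qv-1)^2).$$
Apply this to $G$, take the coordinate at $M$, divide by $\qv-\qv^{-1}$, and put $\qv=1$.
\end{proof}

\begin{prop} \label{P:ends}
Suppose that $\lambda$ is not rectangular, and let $j\in I$. The spaces $V\cap\ker x_j^n$ are all spanned by lines in $\CB_<$ if and only if $j$ is the first or last element of $I$.
\end{prop}

\begin{proof}
The condition is sufficient by (CB1) and Lemma \ref{L:delete}(1). Suppose that $j$ is neither first nor last. Take $\lambda_s=0$ and $L=\lambda_1$, so that $s>\lambda^{\TT}_1>\lambda^{\TT}_L>0$ and $0<\mu_i<L$ for all $i$. Write $X$ for row $L$ and $Y$ for row $1$ of a matrix. These are a shortest and a longest row.

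We first find $M$ with $j\in X\setminus Y$. If column $j$ is $[1,\mu_j]$, the remaining row sums are conjugate to $\lambda^j$. Move the entry of this column in row $1$ to row $L$. This lowers each partial sum of $\lambda^j$ by at most one. As $(\lambda^j,\mu^j)$ is primitive, the Gale--Ryser theorem lets us fill in the other columns. Note that $|Y\setminus X|\geq2$.

Next we arrange that $Y\setminus X$ has elements on both sides of $j$. If it does not, take $i$ on the side that it misses, and proceed as follows.
\begin{itemize}
\item If $i\in X\setminus Y$, interchange $i$ with an element of $Y\setminus X$.
\item If $i\notin X\cup Y$, take a row $T$ containing $i$. Interchange $i$ with an element of $Y\setminus T$, which exists since $|Y|\geq|T|$.
\item If $i\in X\cap Y$, take a row $T$ not containing $i$. Interchange $i$ with an element of $T\setminus X$, which exists since $|T|\geq|X|$.
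\end{itemize}
In each case column $j$ is unchanged, and $Y\setminus X$ gains $i$ and loses at most one element.

Let $C$ be column $j$ of $M$. Let $C^+$ be column $j$ of any $M^{jl}$, and put $\nu=\nu(C^+)\in\NN_j$. Since $|X|<|Y|$, we have $\nu\rhd\nu(C)$. By Lemma \ref{L:delete}(3), every matrix with column $j$ equal to $C$ has its coordinate vanishing on $V_{\leq n(\nu)}$. This applies to $M$, and to $M^{il}$ for $i\ne j$. If $V_{\leq n(\nu)}$ were spanned by canonical basis elements, Lemma \ref{L:switch} would therefore show that
$$\sum_{l\in Y\setminus X,\ l>j}\pm\Delta_{M^{jl}}$$
vanishes on $V^\nu$. Apply Lemma \ref{L:delete}(3) again, and cancel the Pl\"ucker coordinates of the other rows. We obtain a nontrivial linear relation among the functions
$$\Delta_{(X\setminus\{j\})\cup\{l\}}\,\Delta_{Y\setminus\{l\}}\qquad(l\in Y\setminus X)$$
on the flag variety, in which the terms with $l<j$ are absent.

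These nonzero functions span a quotient of the sign twist of the natural permutation module for the symmetric group on $Y\setminus X$. That module has just two irreducible constituents. One of them is killed, being spanned by the Pl\"ucker relation, which holds because $|X|\leq|Y|-1$. So the Pl\"ucker relation is the only relation up to a scalar. It involves every $l$, a contradiction.
\end{proof}

\subsection{Intervals}

\begin{lem} \label{L:goodnu}
Suppose that $s\geq4$ and $\lambda$ is not rectangular, and let $j\in I$. There is $\nu\in\NN_j$ such that $(\nu,\mu^j)$ is primitive, $\nu$ is not rectangular, and $n(\kappa)\ne n(\nu)$ for all other $\kappa\in\NN_j$.
\end{lem}

\begin{proof}
We can take $\nu=\lambda^j$ unless $\lambda^j=(p^g,\bar p^{\,h})$ with $p>\bar p$. By duality, assume that the new entry in \eqref{E:merge} is a $p$. If it is the first entry, it exceeds $\lambda_2$ because $\mu_j<\lambda_1$, and so $g=1$. If not, then $\lambda_1=\dots=\lambda_g=p$. In both cases, since $\lambda$ is not rectangular, $\lambda=(\lambda_1^g,c,\bar p^{\,h})$ with $\lambda_1\geq p>c>\bar p$.

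The elements of $\NN_j$ thus have the form $(p^{g-1},p-n,\bar p+n,\bar p^{\,h-1})$ with $n\geq0$, and so form a chain. Let $\nu$ be the sequence with $n=1$, which interlaces $\lambda$. It differs from $\lambda^j$ only in its $g$-th partial sum, which is smaller by one. All entries of $\mu^j$ lie in $[\bar p+1,p-1]$. So for $(\lambda^j,\mu^j)$, the function $\delta$ is at least $\max(g,h)\geq2$ on sets of size $g$. Hence $(\nu,\mu^j)$ is a primitive pair. In particular, the extreme entries of $\nu$ differ by at least two. As $\nu$ also contains two consecutive integers, it is not rectangular.
\end{proof}

\begin{prop} \label{P:intervals}
Suppose that $\lambda$ is not rectangular. Let $<$ and $<'$ be total orders on $I$, and let $U\subseteq I$. Let $\phi$ be a linear automorphism of $(Z,W,V)$ with $\phi(\CB_<)=\CB_{<'}$ and $\phi(x_j)\in\FF x_j$ for all $j\notin U$. Then $<$ and $<'$ have the same intervals of size at least two containing $U$.
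\end{prop}

\begin{proof}
We use induction on $s\geq3$. Let $K\ne I$ be such an interval for $<$. Some end $j$ of $<$ lies outside $K$, and hence outside $U$. By Proposition \ref{P:ends}, $j$ is also an end of $<'$. If $s=3$, then $K=I\setminus\{j\}$ and we are done.

If $s\geq4$, take $\nu$ as in Lemma \ref{L:goodnu}. By Lemma \ref{L:delete}(1), $x_j^{n(\nu)}$ maps $V_{\leq n(\nu)}$ onto a copy of $V(\nu,\mu^j)$. By (CB1), for each of the two orders, the nonzero images of the canonical lines in $V_{\leq n(\nu)}$ are the canonical lines of $V(\nu,\mu^j)$. So $\phi$ induces an automorphism of the central module of $(\nu,\mu^j)$ satisfying the same hypotheses. By induction, $K$ is an interval of $I\setminus\{j\}$ for $<'$, and hence of $I$. The reverse implication follows by symmetry.
\end{proof}

\begin{thm} \label{T:Morita}
Let $B$ and $B'$ be core blocks of Ariki-Koike algebras over a field of characteristic zero, with any quantum characteristics, levels and multicharges. Then $B$ and $B'$ are Morita equivalent if and only if there is a bijection between their primitive factors under which corresponding factors are related by $\approx$.
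\end{thm}

\begin{proof}
The condition is sufficient by Lemma \ref{L:block} and Proposition \ref{P:exist}. For necessity, these results with Lemma \ref{L:invariance} and Proposition \ref{P:factors} reduce us to a based linear isomorphism $\phi$ between the central modules of two primitive pairs.

Apply Propositions \ref{P:frame} and \ref{P:lambda}. If $\mu$ is constant, we are done. Otherwise the two pairs become a single $(\lambda,\mu)$ on a set $I$ with two orders, and $\phi(\CB_<)=\CB_{<'}$. We are in case (b), (c) or (d). Putting $U=\emptyset$ in case (b), we have $\phi(x_j)\in\FF x_j$ for all $j\notin U$. We must compare the two sequences obtained by reading $\mu$ in the two orders. If $\lambda$ is of flag type, they are related by (E5).

Suppose that $\lambda$ is not rectangular, so that Proposition \ref{P:intervals} applies. If $U=\emptyset$, the two orders have the same intervals of size two, so they agree up to reversal. If $U\ne\emptyset$, suppose that $p$ elements precede all of $U$ and $p'$ elements follow all of $U$. The intervals containing $U$ form a product of chains with $p+1$ and $p'+1$ elements. So $\{p,p'\}$ is the same for both orders, and up to reversal $U$ occupies the same positions. As $\mu$ is constant outside $U$, the two sequences agree up to reversal, except that in case (d) the entries $c+m$ and $c-m$ may be interchanged. By \eqref{E:selfdual}, that interchange is achieved by (E1) and (E2).

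Finally, suppose that $\lambda$ is rectangular but not of flag type. Then $s\geq4$, and case (d) does not occur. Choose $j\notin U$. By Remark \ref{R:sym}, we may rotate both orders so that $j$ is last. Now $\NN_j=\{\lambda^j\}$, and $\lambda^j$ takes three values. By Lemma \ref{L:delete}(1) and (CB1), $\phi$ induces an automorphism of the central module of $(\lambda^j,\mu^j)$ matching the two canonical bases. By the previous paragraph, the two readings of $\mu^j$ agree up to reversal. So the two readings of $\mu$ are related by (E3) and (E4).
\end{proof}

\begin{eg}
Let $e=4$, $\ell=3$, and take the multicharge $(2,2,2)$. The pairs $((3,3,0,0),\mu)$, with $\mu$ a rearrangement of $(2,2,1,1)$, come from one orbit of core blocks of weight $4$. This orbit has six Scopes classes by \cite[Proposition 4.25]{LQT}. By Theorem \ref{T:Morita}, it has exactly two Morita classes, represented by $(2,2,1,1)$ and $(2,1,2,1)$.
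\end{eg}

\begin{rem} \label{R:char}
Over any field, $A((3,0,0),(1,1,1))$ is Morita equivalent to the coinvariant algebra $\FF[x,y]/(x^2+xy+y^2,x^3)$. In characteristic three this is $\FF[u]/(u^2)\otimes\FF[x]/(x^3)$, with $u=x-y$. It is then Morita equivalent to $A((5,3,3,0),(4,4,2,1))$, which has two primitive factors. Both algebras occur as core blocks for $e=4$. So Theorems \ref{T:derived} and \ref{T:Morita} fail in characteristic three, although their conditions remain sufficient by Proposition \ref{P:exist}.
\end{rem}

\end{document}
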